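# Exact three-boson scattering hypervolumes for all nonzero orbital angular momenta at large scattering length

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the zero-energy Schrödinger equation of three identical bosons with contact interactions, for every orbital angular momentum $L\ge1$ and either sign of the scattering length $a$. The solution gives the large-distance expansion of the wave function to all orders. It also determines the three-body scattering hypervolume $D$, which the asymptotic analysis of Ip and Tan for $L=2$ leaves as a free parameter. For each $L$, $D$ is given by an elementary expression and one integral of an elementary function. For $L=2$ we find $D_\Lambda\approx8.4705\,a^8[\ln(\Lambda/|a|)-7.199-i\pi\Theta(a)]$, where $\Lambda$ is the reference length in the definition of $D$ and $\Theta$ is the step function. We then include the $s$-wave effective range and shape parameter, and obtain the imaginary part of the $L=2$ hypervolume in closed form through fourth order in the range. Finally, we find the threshold three-body recombination rate in closed form for every $L\ge1$.

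## I. Introduction

A two-body collision at low energy is described by a few constants, such as the scattering length $a$, that can be read from the tails of zero-energy wave functions. The corresponding constant for three identical bosons with $L=0$ is Tan's scattering hypervolume [1]. Its imaginary part fixes the recombination rate [2], and it has been computed numerically for model potentials and coupled-channel interactions [2–4].

Ip and Tan [5] introduced a second hypervolume $D$, of dimension (length)$^8$, for $L=2$. They expanded the wave function through order $B^{-6}$, where $B$ is the hyperradius. The parameter $D$ appears at that order and is not fixed by the expansion. They evaluated it in the first Born approximation, and stated the expectation that for contact interactions it is a universal function of $a$.

For contact interactions and $L=0$, the zero-energy problem was solved by Macek, Ovchinnikov and Gasaneo [6] and by Gogolin, Mora and Egger [7]. For $L\ge1$, the powers of energy in the threshold recombination rates are known [8]. Braaten, Hammer, Kang and Platter [9] obtained the coefficients for $L\le6$ by fitting numerical solutions of the Skorniakov–Ter-Martirosian equation.

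In this paper we derive the formula anticipated in Ref. [5] and extend it to every $L\ge1$. We take from Refs. [6,7] the idea of using a contour integral to turn the contact condition into a difference equation. The hyperangular functions that we need are also standard [10]. What we add is the solution for $L\ge1$, the hypervolumes that follow from it, and the range corrections for $L=2$.

In Sec. II we construct the wave function and its expansions. In Sec. III we extract $D$. In Sec. IV we calculate the range corrections. In Sec. V we derive the recombination rates.

## II. Exact wave function and its asymptotic expansions

Each boson has mass $M_B$. We use the coordinates of Ref. [5], namely $\mathbf s_1=\mathbf r_2-\mathbf r_3$, $\mathbf R_1=\mathbf r_1-(\mathbf r_2+\mathbf r_3)/2$ and their cyclic permutations, and we write

$$R_i=B\sin\theta_i,\qquad \tfrac{\sqrt3}{2}s_i=B\cos\theta_i,\qquad b\equiv\tfrac{\sqrt3}{2}a .$$

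Only states of parity $(-1)^L$ feel a contact interaction. Let

$$p=L+2\quad(L\ge2),\qquad p=5\quad(L=1).$$

The lowest degree of a symmetric, translationally invariant harmonic polynomial with these quantum numbers is $p-2$. We choose the polynomial

$$\Xi_p=\sum_{i=1}^3R_i^LY_L^M(\hat{\mathbf R}_i)\quad(L\ge2),\qquad \Xi_5=-\frac85\sum_{i=1}^3R_i^3Y_1^M(\hat{\mathbf R}_i)\quad(L=1).\tag{1}$$

Any other such polynomial of this degree differs from a multiple of $\Xi_p$ by one that vanishes at $s_i=0$ and is not scattered. For $L=2$, the leading term used in Ref. [5] is $\frac{16}{3}\sqrt{2\pi/15}\,\Xi_4$. This normalization does not affect $D$.

We seek a symmetric function $\Psi$ with these quantum numbers and the following properties.

(i) $(\nabla_{\mathbf s}^2+\frac34\nabla_{\mathbf R}^2)\Psi=0$ when all $s_i\neq0$.

(ii) At fixed $\mathbf R\ne0$ and $s\to0$, $\Psi=A(\mathbf R)(1/s-1/a)+O(s)$.

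(iii) Near $B=0$, $|\Psi|\le\text{const}\times B^{\sigma-1}\sum_i1/s_i$ for some $\sigma>0$. This excludes a three-body resonance.

(iv) $\Psi$ has a 111-expansion (all pair distances large) with leading term $\Xi_p$. It has a matching 21-expansion ($R\to\infty$ at fixed $s$) with no incoming dimer wave.

Appendix C shows that there is at most one such function.

### A. Hyperangular special functions

For complex $\nu$, define

$$u_\nu(\theta)=\sin^{L+1}\!\theta\;{}_2F_1\!\Big(\frac{L+1+\nu}2,\frac{L+1-\nu}2;L+\frac32;\sin^2\theta\Big).\tag{2}$$

This is the regular solution of $-u''+L(L+1)u/\sin^2\theta=\nu^2u$. It is even and entire in $\nu$. The function $\gamma^{(\nu-2)}(\theta)=u_\nu(\theta)/(\sin\theta\cos\theta)$ is called $\gamma^{(\nu-2)}_{L,0}$ in Ref. [5]. The sum

$$\Xi_\nu=B^{\nu-2}\sum_{i=1}^3\gamma^{(\nu-2)}(\theta_i)Y_L^M(\hat{\mathbf R}_i)\tag{3}$$

satisfies (i), reduces to Eq. (1) at $\nu=p$, and obeys $\Xi_{-\nu}=B^{-2\nu}\Xi_\nu$.

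At $s_1=0$ we have $\theta_1=\pi/2$, $\theta_2=\theta_3=\pi/6$ and $\hat{\mathbf R}_2=\hat{\mathbf R}_3=-\hat{\mathbf R}_1$. Therefore

$$\Xi_\nu=\Big[\frac{2}{\sqrt3}\frac{U(\nu)R^{\nu-1}}{s}-V(\nu)R^{\nu-2}\Big]Y_L^M(\hat{\mathbf R})+O(s),\tag{4}$$

where

$$U(\nu)=u_\nu(\tfrac\pi2)=\frac{\sqrt\pi\,\Gamma(L+\frac32)}{\Gamma(\frac{L+2+\nu}2)\Gamma(\frac{L+2-\nu}2)},\qquad V(\nu)=\partial_\theta u_\nu(\tfrac\pi2)-(-1)^L\frac8{\sqrt3}u_\nu(\tfrac\pi6).$$

Our results are expressed through the even meromorphic function

$$W(\nu)\equiv\frac{V(\nu)}{U(\nu)}=\frac{2\,\Gamma(\frac{L+2+\nu}2)\Gamma(\frac{L+2-\nu}2)}{\Gamma(\frac{L+1+\nu}2)\Gamma(\frac{L+1-\nu}2)}-(-1)^L\frac8{\sqrt3}\frac{u_\nu(\pi/6)}{u_\nu(\pi/2)} .\tag{5}$$

It is elementary for each $L$ (Appendix A). Appendix B establishes three facts:

- $W$ is positive on the imaginary axis and on $[-L,L]$, and all its zeros are real.
- $W(k)$ is finite and nonzero at the integers $|k|<p$.
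- The poles of $W$ lie at integers, and the pole at $\nu=p$ has a positive residue $\varrho=V(p)/U'(p)$.

For $-1<\mathrm{Re}\,\nu<0$, define

$$\ln H(\nu)=\int_0^\infty dy\,\frac{\sin2\pi\nu}{\cosh2\pi y-\cos2\pi\nu}\ln W(iy).\tag{6}$$

As shown in Appendix B, $H$ continues to a meromorphic function satisfying

$$H(\nu-1)=W(\nu)H(\nu),\tag{7}$$

$$H(\nu)=\frac{h\,e^{i\pi\nu/2}}{\Gamma(\nu+1)}\,[1+O(1/\nu)],\qquad|h|^2=2\pi .\tag{8}$$

Equation (8) holds for $\pi/6\le\arg\nu\le5\pi/6$, and its bracket has a complete asymptotic series in $1/\nu$. The behavior in the lower half-plane follows from $H(\nu^*)=H(\nu)^*$. By Eq. (7), $H$ has no poles off the real axis, and its only poles with $\nu\le L$ are at integers $\nu\le-p-1$.

### B. The wave function

Let $G(\nu)=H(\nu)/U(\nu)=H(\nu-1)/V(\nu)$, which is finite and nonzero at $\nu=p$. Define

$$c(\nu)=(-b)^{p-\nu}\frac{\pi}{\sin\pi(\nu-p)}\frac{G(\nu)}{G(p)},\qquad\ln(-b)\equiv\ln|b|+i\pi\Theta(a).\tag{9}$$

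Let $\mathcal K$ be the upward contour formed by the two rays $\arg(\nu-\frac12)=\pm\pi/4$. The solution of (i)–(iv) is

$$\Psi=\sum_{k=1}^p\operatorname*{Res}_{\nu=k}\big[c(\nu)\Xi_\nu\big]+\int_{\mathcal K}\frac{d\nu}{2\pi i}\,c(\nu)\Xi_\nu .\tag{10}$$

We verify (i)–(iii) here and (iv) in the next subsection.

Along $\mathcal K$, $H$ decreases faster than any exponential, while the other factors grow at most exponentially. We may therefore differentiate and expand in $s$ under the integral sign. This gives (i). Since $\mathrm{Re}\,\nu\ge1/2$ throughout Eq. (10), condition (iii) holds with $\sigma=1/2$.

For (ii), put $F(\nu)=c(\nu)U(\nu)$. Equations (7) and (9) imply

$$F(\nu-1)=b\,W(\nu)F(\nu).\tag{11}$$

Condition (ii) requires the $s^0$ term of $\Psi$ plus $A/a$ to vanish. By Eqs. (4) and (11), $c\,\Xi_\nu$ contributes

$$b^{-1}[\Phi(\nu)-\Phi(\nu-1)]\,Y_L^M,\qquad\Phi(\nu)\equiv F(\nu)R^{\nu-1},$$

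to this combination. The sum of the residues of the bracket telescopes to $\mathrm{Res}_p\Phi-\mathrm{Res}_0\Phi$. Its integral equals $\mathrm{Res}_0\Phi$, because $\nu=0$ is the only pole between $\mathcal K$ and $\mathcal K-1$. The total is $\mathrm{Res}_p\Phi$. This vanishes, since $c$ has a simple pole at $p$ and $U(p)=0$.

### C. 111-expansion and 21-expansion

For a triangle of fixed shape, the integrand of Eq. (10) decays exponentially along vertical lines. This follows from Eq. (8) and the bound (B1). We may thus straighten $\mathcal K$ and move it to any noninteger abscissa $x<0$. This gives the 111-expansion to all orders:

$$\Psi=\sum_{x<k\le p}T^{(k-2)}+O(B^{x-2}),\qquad T^{(k-2)}=\operatorname*{Res}_{\nu=k}\big[c(\nu)\Xi_\nu\big].\tag{12}$$

The leading term is $T^{(p-2)}=\Xi_p$. For $-p<k<p$ the poles are simple, and Eq. (7) gives

$$T^{(k-2)}=b^{p-k}\,V(p)\Big[\prod_{j=k+1}^{p-1}W(j)\Big]\frac{\Xi_k}{U(k)} .\tag{13}$$

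For $L=1$ and $k=\pm3$, both $\Xi_k$ and $U(k)$ vanish, and their ratio is understood as a limit. For $L=2$, the cases $k=3,2$ reproduce the coefficients $P^{(1)}_{2,0}=-8\pi\sqrt{2/5}\,a$ and $P^{(0)}_{2,0}=\frac{64}{15}\sqrt{2/5}\,a^2$ of Ref. [5].

For $a<0$ the decay along vertical lines is uniform up to $\theta_i=\pi/2$. The 21-expansion then follows by expanding Eq. (12) at $s\ll R$.

For $a>0$ the upper tail of the integral also produces a dimer wave. To find it, consider $A$, whose integrand is $(2/\sqrt3)F(\nu)R^{\nu-1}Y_L^M$. Translate $\mathcal K$ so that it crosses the real axis at $\frac34-N$, with $N$ a positive integer. On the upper branch, Eq. (8) gives

$$F(\nu)R^\nu=-\frac{hb^p}{G(p)}\,z^\nu\Big[\sum_{n=0}^{N-1}h_n\Gamma(-\nu-n)+O\big(\Gamma(-\nu-N)\big)\Big],\qquad z=e^{-i\pi/2}\frac Rb,$$

with constants $h_n$ and $h_0=1$. The integral of $z^\nu\Gamma(-\nu-n)/2\pi i$ along the whole contour is $z^{-n}e^{-z}$. After these terms are subtracted, the remainder is $O(|\nu|^{-5/4})$ on the line $\mathrm{Re}\,\nu=\frac34-N$, and its integral is $O(R^{3/4-N})$. Hence $A$ consists of the power-law terms of Eq. (12) and the wave

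$$A_{\rm dimer}=-\frac{2hb^p}{\sqrt3\,G(p)}\frac{e^{iR/b}}{R}\,Y_L^M(\hat{\mathbf R})\,[1+O(1/R)].\tag{14}$$

By (i), this wave depends on $s$ as $e^{-s/a}/s$. It describes an outgoing dimer. There is no term proportional to $e^{-iR/b}$, so (iv) holds.

## III. Universal formula of $D$

We define the hypervolume $D_\Lambda$, for an arbitrary length $\Lambda$, through the term of order $B^{-p-2}$:

$$T^{(-p-2)}=-\frac{\Xi_p}{B^{2p}}\Big[D_\Lambda+\mathcal C\ln\frac B\Lambda\Big]-\frac{\mathcal C}{B^{p+2}}\sum_{i=1}^3\dot\gamma^{(-p-2)}(\theta_i)Y_L^M(\hat{\mathbf R}_i),\tag{15}$$

where $\dot\gamma^{(n)}=\partial\gamma^{(n)}/\partial n$. For $L=2$ and $s$-wave interactions this is the definition of Ref. [5], with $\mathcal C=-\frac3{32\pi}\sqrt{15/2}\,P^{(-6)}_{2,0}$.

This term comes from the double pole of $c$ at $\nu=-p$. Iterating Eq. (7) gives

$$H(-p+\epsilon)=H(p-1+\epsilon)\prod_{|k|<p}W(k+\epsilon),$$

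and the product is even in $\epsilon$. Since $U(-p+\epsilon)=U(p-\epsilon)$, Eq. (9) becomes

$$c(-p+\epsilon)=-\frac{\varrho\,b^{2p}\prod_{|k|<p}W(k)}{\epsilon^2}\Big\{1+\epsilon\Big[\frac{H'(p-1)}{H(p-1)}+\frac{U''(p)}{2U'(p)}-\ln(-b)\Big]+O(\epsilon^2)\Big\}.\tag{16}$$

In Eq. (6), a constant $\ln W(0)$ in place of $\ln W(iy)$ would give $-(\nu+\frac12)\ln W(0)$. We separate this part, differentiate at $\nu\to0^-$, and use Eq. (7). The result is

$$\frac{H'(p-1)}{H(p-1)}=I_L-\ln W(0)-\sum_{k=1}^{p-1}\frac{W'(k)}{W(k)},\qquad I_L\equiv\pi\int_0^\infty\frac{dy}{\sinh^2\pi y}\ln\frac{W(iy)}{W(0)} .$$

We multiply Eq. (16) by $\Xi_{-p+\epsilon}$, take the residue, and compare with Eq. (15). This gives $\mathcal C=C_La^{2p}$ and our main result:

$$\boxed{D_\Lambda=C_L\,a^{2p}\Big[\ln\frac{\Lambda}{\lambda_L|a|}-i\pi\,\Theta(a)\Big]}\tag{17}$$

where

$$C_L=\Big(\frac34\Big)^p\varrho\,W(0)\prod_{k=1}^{p-1}W(k)^2>0,\tag{18}$$

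$$\ln\lambda_L=\ln\frac{\sqrt3\,W(0)}2+\sum_{k=1}^{p-1}\frac{W'(k)}{W(k)}-\frac{U''(p)}{2U'(p)}-I_L .\tag{19}$$

Thus $\mathrm{Re}\,D_\Lambda$ is the same for $a$ and $-a$. For $a>0$, $\mathrm{Im}\,D$ is $-\pi$ times the coefficient of the logarithm.

Probability conservation provides a check. The three outgoing waves (14) carry the flux $16\sqrt3\pi^2\hbar b^{2p}/[M_BG(p)^2]$. For $L\ge2$, the integral of $|\Xi_p|^2$ over the unit hypersphere is $6\pi V(p)U'(p)/p$, so the inward three-atom flux is $16\sqrt3\pi\hbar V(p)U'(p)|\mathrm{Im}\,D|/M_B$. Since $H(0)=W(0)^{-1/2}$, Eq. (17) makes the two fluxes equal.

For $L=2$, let

$$q_0=21\sqrt3-10\pi,\qquad q_1=19\sqrt3\,\pi-88,\qquad q_2=9\sqrt3-4\pi .$$

The values listed in Appendix A give

$$C_2=\frac{2\,q_0q_1^2q_2^2}{15\sqrt3\,\pi^4}\approx8.4705,\tag{20}$$

$$\ln\lambda_2=\ln\frac{4q_0}{3\pi}+\frac{7\sqrt3\pi-24}{3q_1}+\frac{5(3\sqrt3-\pi)}{6q_2}+\frac{39\sqrt3\pi}{16}-\frac{23}3-I_2\approx7.199 .\tag{21}$$

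At $\Lambda=|a|$, therefore, $D\approx-[61.0+26.61\,i\,\Theta(a)]\,a^8$.

## IV. Effective-range corrections for $L=2$

We now include the effective range $r_s$ and the shape parameter $r_s'$. At zero total energy, the squared relative wave number of a pair is the operator $\hat k^2=\frac34\nabla_{\mathbf R}^2$. The $s$-wave two-body special functions of Ref. [5] amount to replacing (ii) by

$$\Psi=\Big[\frac1s-\frac1a+\frac{r_s}2\hat k^2+\frac{r_s'}{24}\hat k^4\Big]A(\mathbf R)+O(s).\tag{22}$$

We solve this condition order by order, counting $r_s$ as first order and $r_s'$ as third order in the range $r_e$.

Replace $c(\nu)$ by $c(\nu)X(\nu)$, with $X(4)=1$. Using $\nabla_{\mathbf R}^2R^\nu Y_2^M=(\nu-2)(\nu+3)R^{\nu-2}Y_2^M$ and Eq. (11), we find that Eq. (22) requires

$$X(\nu-1)-X(\nu)=\frac{r_s}{2a}\,m(\nu)X(\nu+1)+\frac{r_s'}{24a^3}\,m(\nu)m(\nu+2)X(\nu+3),\tag{23}$$

where

$$m(\nu)=\frac{(\nu-2)(\nu+3)}{W(\nu)W(\nu+1)}=m(-1-\nu).$$

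Write $X=1+X_1+X_2+\cdots$. At order $j$, Eq. (23) reads $X_j(\nu-1)-X_j(\nu)=S_j(\nu)$, where $S_j$ involves only lower orders.

We claim that for $j\le4$ there is a solution $X_j$ that is analytic and polynomially bounded in $-3\le\mathrm{Re}\,\nu\le2-j$. Suppose this holds at lower orders. Since $W$ has no zero in $|\mathrm{Re}\,\nu|\le2$, the source $S_j$ is analytic in $-2\le\mathrm{Re}\,\nu\le2-j$. This set is nonempty for $j\le4$. By Eq. (B2), a solution is given by

$$X_j'(\nu)=-\int_{\mathrm{Re}\,\mu=2-j}\frac{d\mu}{2\pi i}\frac{\pi^2S_j(\mu)}{\sin^2\pi(\mu-\nu)},\qquad1-j<\mathrm{Re}\,\nu<2-j,\tag{24}$$

and the difference equation extends it to the stated strip. Two such solutions differ by a polynomially bounded entire periodic function, which is a constant.

The difference equation also continues $X_j$ to the integers up to $8-j$, and down to $-4$. No pole occurs at these points, because $W(3)$, $W(5)$ and $W(7)$ are nonzero and $W$ has poles at $4$, $6$ and $8$. We fix the constant by $X_j(4)=0$.

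The order-$j$ wave function has the form (10) with integrand $cX_j\Xi_\nu$. Its contour crosses the real axis at $2-j+\delta$, with $\delta>0$ small, and residues are included at the integers from $3-j$ to $4$. The shifts of $\nu$ in Eq. (23) carry the contours of orders $j-1$ and $j-3$ onto this one. The cancellation of Sec. II B therefore goes through and gives Eq. (22).

At small $B$ this correction is $O(B^{\delta-j})$. It is less singular than any irregular solution $B^{-\nu_0-2}$, where $\nu_0>2$ is a zero of $W$. No three-body parameter is therefore needed through fourth order.

Multiplying Eq. (16) by $X(-4+\epsilon)$, we obtain

$$D_\Lambda=C_2a^8\Big\{X(-4)\Big[\ln\frac{\Lambda}{\lambda_2|a|}-i\pi\Theta(a)\Big]+X'(-4)\Big\}.\tag{25}$$

Both $X(-4)$ and $X'(-4)$ are real polynomials in $r_s/a$ and $r_s'/a^3$.

The value $X(-4)$ requires no integration. We have $m(4)=m(3)=m(2)=m(-3)=0$, $m(0)=m(-1)=-\mu_0$ and $m(1)=m(-2)=-\mu_1$, where

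$$\mu_0=\frac{27\pi}{q_0q_1}\approx1.1121,\qquad\mu_1=\frac{18\pi}{q_1q_2}\approx1.2161 .$$

Applying Eq. (23) successively at $\nu=4,3,\dots,-3$ gives

$$X(-4)=1-(\mu_0+\mu_1)\frac{r_s}a+\frac{\mu_1(\mu_1+2\mu_0)}4\frac{r_s^2}{a^2}+\frac{\mu_0\mu_1}{12}\frac{r_s'}{a^3}.\tag{26}$$

The terms in $r_s^3$, $r_s^4$ and $r_sr_s'$ vanish. Through fourth order, for $a>0$,

$$\mathrm{Im}\,D=-\pi C_2a^8X(-4)\approx-26.61\,a^8\Big[1-2.328\frac{r_s}a+1.046\frac{r_s^2}{a^2}+0.1127\frac{r_s'}{a^3}\Big].\tag{27}$$

Equation (24) determines the real part through the same order. At first order, moving its contour to $\mathrm{Re}\,\mu=-1/2$ gives

$$X'(-4)=\frac{r_s}{2a}\Big[\frac\pi2\int_{-\infty}^{\infty}\frac{(y^2+25/4)\,dy}{|W(\frac12+iy)|^2\cosh^2\pi y}-\sum_{k=0}^2m'(k)\Big]\approx3.62\,\frac{r_s}{a}.\tag{28}$$

The logarithmic coefficient $\mathcal C=C_2a^8X(-4)$ can be compared with Ref. [5]. Inserting the constants $A_1,\xi,\eta,\alpha,E_5$ of that paper into its formula for $P^{(-6)}_{2,0}$, with $a=1$ and $a_d=0$, reproduces Eqs. (20) and (26) exactly. The collected coefficients $J_1,J_2,J_3$ printed there do not agree with this. For example, the factor $88\sqrt3-57$ in $J_1$ should read $88-19\sqrt3\pi$, which gives $J_1\approx-103.65$.

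## V. Three-body recombination rate

Let $a>0$, and let the collision energy $E=3\hbar^2k^2/4M_B$ be much smaller than $E_D=\hbar^2/M_Ba^2$. At leading order in $ka$, only the lowest hyperspherical harmonic of each $L$ contributes to recombination [8]. Its free wave is $p!\,(2/kB)^pJ_p(kB)\,\Xi_p$, where $J_p$ is the Bessel function. This wave matches onto $\Psi$ at $a\ll B\ll1/k$.

Up to a common factor, the incoming part of the free wave carries the flux $(p!)^2(2/k)^{2p}/2\pi$, and the flux absorbed in $\Psi$ is $2p|\mathrm{Im}\,D|$. Their ratio is the recombination probability,

$$f_L(E)\simeq\frac{4\pi|\mathrm{Im}\,D|}{p!\,(p-1)!}\Big(\frac{M_BE}{3\hbar^2}\Big)^p .\tag{29}$$

For contact interactions this is

$$f_L\simeq\varphi_L\Big(\frac E{E_D}\Big)^p,\qquad\varphi_L=\frac{4\pi^2C_L}{3^p\,p!\,(p-1)!}.$$

The numbers $\varphi_L$ are the leading coefficients that were fitted in Eq. (43) of Ref. [9].

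Define the rate constant by $dn/dt=-L_3n^3$, with three atoms lost per event. In a nondegenerate gas at temperature $T$, Eqs. (6) and (17) of Ref. [9] give the contribution of angular momentum $L$ as

$$L_3^{(L)}=\frac{36\sqrt3\pi^2(2L+1)\hbar^5}{(M_Bk_BT)^3}\int_0^\infty dE\,f_L(E)\,e^{-E/k_BT}.$$

For $k_BT\ll E_D$, Eq. (29) then gives

$$L_3^{(L)}\simeq\frac{144\sqrt3\pi^3(2L+1)}{3^p\,(p-1)!}\frac{\hbar|\mathrm{Im}\,D|}{M_B}\Big(\frac{M_Bk_BT}{\hbar^2}\Big)^{p-2}.\tag{30}$$

For contact interactions we write this as $L_3^{(L)}\simeq\kappa_L(\hbar a^4/M_B)(k_BT/E_D)^{p-2}$. Every $\kappa_L$ is known in closed form through Eq. (18). In particular,

$$\kappa_2=\frac{16}{81}(21\sqrt3-10\pi)(19\sqrt3\pi-88)^2(9\sqrt3-4\pi)^2 .\tag{31}$$

The first three cases are as follows.

| $L$ | $p$ | $C_L$ | $\varphi_L$ | $\kappa_L$ |
|---|---|---|---|---|
| 1 | 5 | 14.62 | $8.249\times10^{-4}$ | 182.8 |
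| 2 | 4 | 8.470 | $2.867\times10^{-2}$ | 2117 |
| 3 | 5 | 59.02 | $3.329\times10^{-3}$ | 1721 |

The resulting low-energy ordering $f_1<f_3<f_2$ is the one reported in Ref. [9]. Range corrections multiply $\kappa_2$ by Eq. (26).

For $L=2$, the numerical prefactor in Eq. (30) is $40\pi^3/(9\sqrt3)$, which is $27/4$ times the one printed in Ref. [5]. The three-boson energy shift in a box derived in that paper confirms our value. Its double sum over momenta has the Maxwell average $1080(M_Bk_BT/\hbar^2)^2$, which leads to $40\pi^3/(9\sqrt3)$.

A further check comes from two-component fermions of equal mass. There the factor $8/\sqrt3$ in Eq. (5) is replaced by $-4/\sqrt3$, and $p=3$ for $L=1$. One finds

$$W(0)=\frac{7\pi}6-\frac4{\sqrt3},\qquad W(1)=\frac8\pi-\frac8{3\sqrt3},\qquad W(2)=-\frac1{\sqrt3},\qquad\varrho=\frac8\pi .$$

One third of Eq. (30) then gives the event rate constant $147.6\,a^6\bar\epsilon/\hbar$, with $\bar\epsilon=3k_BT/2$. Petrov's value of this coefficient is $148$ [11].

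## VI. Summary and discussion

We have constructed the zero-energy wave function of three bosons with contact interactions for every $L\ge1$. It gives the 111-expansion to all orders and the scattering hypervolume (17), including the universal $L=2$ formula anticipated in Ref. [5]. The two signs of $a$ are connected by analytic continuation of a single logarithm. Recombination at threshold is therefore fixed by the coefficient of that logarithm, which is the finite product (18). A related link between a logarithm and a decay rate, for an $L=0$ Efimov trimer crossing the three-atom threshold, is discussed in Ref. [12].

The results of Secs. II and III are exact for contact interactions, and those of Sec. IV hold order by order for the boundary condition (22). Their application to a finite-range potential with $|a|\gg r_e$ rests on the usual power counting [13], which we have not proved. In that counting, $d$-wave pair scattering and the next shape parameter enter the $L=2$ hypervolume at relative order $(r_e/|a|)^5$. Short-range three-body physics, including loss to deep dimers, enters at relative order $(r_e/|a|)^{2\nu_0}$, where $\nu_0\approx2.82$ is the first zero of $W$ [10,13]. Near a three-body resonance this last contribution can be much larger.

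## Appendix A: Coefficient list

Applying the raising operators of the differential equation for $u_\nu$ gives

$$u_\nu(\theta)=\frac{(2L+1)!!}{\nu\prod_{l=1}^L(\nu^2-l^2)}\,(L\cot\theta-\partial_\theta)\cdots(\cot\theta-\partial_\theta)\sin\nu\theta .\tag{A1}$$

With $t=\pi\nu/6$, Eq. (5) becomes

$$W=-\frac{(\nu^2-1)\sin3t+8\sin t-\frac8{\sqrt3}\nu\cos t}{\nu\cos3t}\qquad(L=1),$$

$$W=\frac{\nu(4-\nu^2)\cos3t-\frac8{\sqrt3}(10-\nu^2)\sin t+24\nu\cos t}{(1-\nu^2)\sin3t}\qquad(L=2),$$

$$W=\frac{(9-\nu^2)[(\nu^2-1)\sin3t+48\sin t]-\frac8{\sqrt3}\nu(49-\nu^2)\cos t}{\nu(\nu^2-4)\cos3t}\qquad(L=3).$$

Taking limits where necessary, we obtain the following values.

| $L$ | $W(0)$ | $W(1)$ | $W(2)$ | $W(3)$ | $W(4)$ | $\varrho$ |
|---|---|---|---|---|---|---|
| 1 | $\frac8{\sqrt3}-\frac{5\pi}6$ | $\frac{16}{3\sqrt3}-\frac4\pi$ | $\frac2{\sqrt3}$ | $\frac4\pi-\frac8{3\sqrt3}$ | $-\frac7{\sqrt3}$ | $\frac{96}{5\pi}$ |
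| 2 | $\frac{8q_0}{3\sqrt3\pi}$ | $\frac{q_1}{4\sqrt3}$ | $\frac{8q_2}{3\sqrt3\pi}$ | $-\frac1{\sqrt3}$ | pole | $\frac{48}{5\pi}$ |
| 3 | $\frac{98}{\sqrt3}-\frac{135\pi}8$ | $\frac{256}{3\sqrt3}-\frac{144}\pi$ | $\frac{109}{2\sqrt3}-\frac{145\pi}{16}$ | $\frac{64}{3\sqrt3}-\frac{32}\pi$ | $\frac1{2\sqrt3}$ | $\frac{192}{35\pi}$ |

For $L=2$ we also have $W(5)=5/\sqrt3$, $W(7)=-17/(2\sqrt3)$, $U''(4)/[2U'(4)]=-11/12$, and

$$\frac{W'(1)}{W(1)}=\frac{7\sqrt3\pi-24}{3q_1}-\frac12,\qquad\frac{W'(2)}{W(2)}=\frac{5(3\sqrt3-\pi)}{6q_2}-\frac43,\qquad\frac{W'(3)}{W(3)}=\frac{39\sqrt3\pi}{16}-\frac{27}4 .$$

The integrals in Eqs. (21) and (28) are concentrated at small $y$, and we estimate their decimal values by Taylor expansion. For the first,

$$\ln\frac{W(iy)}{W(0)}=0.08280\,y^2-0.00628\,y^4+0.00059\,y^6-\cdots .$$

The corresponding moments of $\pi/\sinh^2\pi y$ are $1/6$, $1/30$ and $1/42$, so $I_2\approx0.0136$. For the second, $-m(-\frac12+iy)=1.1047-0.028y^2+\cdots$, so the integral term in Eq. (28) is about $1.102$. The remaining term there is $-\sum_{k=0}^2m'(k)\approx6.136$.

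## Appendix B: Properties of $W$ and $H$

*Positivity.* Let $\nu^2\le L^2$ be real. All terms of the series in Eq. (2) are then positive, so

$$0<\frac{u_\nu(\pi/6)}{u_\nu(\pi/2)}\le2^{-L-1}.$$

The first term of Eq. (5) is a positive multiple of

$$\prod_{n\ge0}\frac{1-\nu^2/(L+1+2n)^2}{1-\nu^2/(L+2+2n)^2},$$

which is positive and decreasing in $\nu^2$. This proves $W>0$ for odd $L$. For even $L\ge2$, the first term is at least its value at $\nu=L$, namely $2L!/[\sqrt\pi\,\Gamma(L+\frac12)]\ge16/(3\pi)$. Hence $W\ge16/(3\pi)-1/\sqrt3>0$.

*Zeros.* Suppose that $W(\nu)=0$ at a nonreal $\nu$. Then $U\neq0$ and $V=0$. On the unit hypersphere, $\Xi_\nu$ is a nonzero eigenfunction of the Laplacian with eigenvalue $4-\nu^2$. Apply Green's formula to $\Xi_\nu$ and its complex conjugate. The boundary terms at $s_i=0$ vanish, because Eq. (4) has no $s^0$ term. Hence $\nu^2$ is real, so $\nu$ is imaginary, which contradicts positivity.

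*Integer points.* Since $u_{L+1}=\sin^{L+1}\theta$, we have $W(L+1)=(-1)^{L+1}2^{2-L}/\sqrt3\ne0$. Poles of $W$ can occur only at the zeros $\pm(L+2+2n)$ of $U$. For $L\ge2$, Eqs. (1) and (4) give $V(p)=-1-2(-\frac12)^L$, and therefore

$$\varrho=\frac{2(L+1)!\,[1+2(-\frac12)^L]}{\sqrt\pi\,\Gamma(L+\frac32)}>0 .$$

The remaining values for $L=1$ are listed in Appendix A.

*Large $\nu$.* The Mehler–Dirichlet representation states that $u_\nu$ equals a $\nu$-independent constant times

$$\sin^{-L}\theta\int_0^\theta(\cos t-\cos\theta)^L\cos\nu t\,dt .$$

Together with the formula for $U$, it gives, for $|\mathrm{Im}\,\nu|\ge1$,

$$|u_\nu(\theta)/U(\nu)|\le\text{const}\times|\nu\theta|^{L+1}e^{-(\pi/2-\theta)|\mathrm{Im}\,\nu|}.\tag{B1}$$

The second term of Eq. (5) is thus exponentially small in the sector $\pi/6\le\arg\nu\le5\pi/6$. Stirling's series for the first term gives $W=-i\nu[1+O(\nu^{-2})]$, with a complete asymptotic expansion.

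*The difference equation.* Let $S$ be analytic near the line $\mathrm{Re}\,\mu=x$ and polynomially bounded there. For $x-1<\mathrm{Re}\,\nu<x$, define $g$ up to a constant by

$$g'(\nu)=-\int_{\mathrm{Re}\,\mu=x}\frac{d\mu}{2\pi i}\frac{\pi^2S(\mu)}{\sin^2\pi(\mu-\nu)} .\tag{B2}$$

The difference $g(\nu_1)-g(\nu_2)$ is the integral of $S/2\pi i$ against $\pi\cot\pi(\mu-\nu_2)-\pi\cot\pi(\mu-\nu_1)$. Let $\nu_2\to\nu$ and $\nu_1\to\nu-1$, with $\mathrm{Re}\,\nu=x$. The two cotangents become equal, but their poles approach the contour from opposite sides. The residue theorem gives

$$g(\nu-1)-g(\nu)=S(\nu).$$

The choice $S=\ln W$, $x=0$, $g(-\frac12)=0$ gives $g=\ln H$ as defined in Eq. (6). This proves Eq. (7).

*Asymptotics of $H$.* Let $-1\le\mathrm{Re}\,\nu\le0$ with $\mathrm{Im}\,\nu$ large. In Eq. (B2), move the part of the contour with $|\mathrm{Im}(\mu-\nu)|<\frac12\mathrm{Im}\,\nu$ to $\mu=\nu+\frac12+it$. The rest of the contour contributes an exponentially small amount. The weight becomes $\pi/(2\cosh^2\pi t)$, which has unit integral and zero mean. Hence

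$$\frac{H'(\nu)}{H(\nu)}=-\ln[-i(\nu+\tfrac12)]+O(\nu^{-2})=\frac{i\pi}2-\frac{\Gamma'(\nu+1)}{\Gamma(\nu+1)}+O(\nu^{-2}).$$

Integration gives the form (8) in the strip, and the higher moments of the weight give the full series. Equation (7) extends the result to the sector in $O(|\nu|)$ steps, each with relative error $O(\nu^{-2})$.

Finally, Eq. (6) shows that $|H(-\frac12+iy)|=1$. Since $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$, we obtain $|h|^2=2\pi$.

## Appendix C: Uniqueness

Let $\delta\Psi$ be the difference of two solutions of (i)–(iv). By (ii), a $1/s$ singularity at one order of the 111-expansion requires a regular term one order higher. The leading term of $\delta\Psi$ therefore has no such singularity and is harmonic for all $B>0$.

Homogeneous harmonic functions with our symmetry have degree at least $p-2$ or at most $-p-2$. The expansion of $\delta\Psi$ thus starts at order $B^{-p-2}$ or below, and it carries no flux at infinity. By (iii) there is no flux at the origin either. Any outgoing dimer wave in $\delta\Psi$ must therefore vanish.

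Write the contact amplitude of $\delta\Psi$ as $\delta A(R)Y_L^M$. The Mellin transform

$$\delta F(\nu)=\frac{\sqrt3}2\int_0^\infty R^{-\nu}\,\delta A(R)\,dR$$

is analytic for $-p<\mathrm{Re}\,\nu<\sigma$ and bounded on closed substrips.

The Mellin transform of $B^2\delta\Psi$ with respect to $B$ solves the hyperangular equation, with its $1/s$ singularity prescribed by $\delta F$. That equation has no nonsingular solution of our symmetry for $|\mathrm{Re}\,\nu|<p$. The transform is therefore $\delta F\,\Xi_\nu/U$ evaluated at $B=1$, and (ii) forces $\delta F$ to obey Eq. (11).

It follows that $P(\nu)=|b|^\nu\delta F(\nu)/H(\nu)$ satisfies $P(\nu-1)=\mathrm{sgn}(a)P(\nu)$. It is analytic and polynomially bounded in $-1\le\mathrm{Re}\,\nu\le0$. It therefore extends to a polynomially bounded entire periodic function, which is a constant.

On the line $\mathrm{Re}\,\nu=-1/2$ we have $|H|=1$, while $\delta F\to0$ by the Riemann–Lebesgue lemma. Hence $P=0$ and $\delta A=0$. The function $\delta\Psi$ is then harmonic everywhere, since (iii) makes the origin a removable singularity. It decays at infinity, so $\delta\Psi=0$.

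## References

[1] S. Tan, Phys. Rev. A **78**, 013636 (2008).

[2] S. Zhu and S. Tan, arXiv:1710.04147.

[3] P. M. A. Mestrom, V. E. Colussi, T. Secker, and S. J. J. M. F. Kokkelmans, Phys. Rev. A **100**, 050702(R) (2019).

[4] P. J. P. Kersbergen, J. van de Kraats, D. J. M. Ahmed-Braun, and S. J. J. M. F. Kokkelmans, arXiv:2604.15815.

[5] P. I. Ip and S. Tan, *Three-boson scattering hypervolume for a nonzero orbital angular momentum*, arXiv:2507.20787.

[6] J. H. Macek, S. Yu. Ovchinnikov, and G. Gasaneo, Phys. Rev. A **72**, 032709 (2005); **73**, 032704 (2006).

[7] A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008); C. Mora, A. O. Gogolin, and R. Egger, C. R. Physique **12**, 27 (2011).

[8] B. D. Esry, C. H. Greene, and H. Suno, Phys. Rev. A **65**, 010705(R) (2001).

[9] E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, Phys. Rev. A **78**, 043605 (2008); equation numbers refer to arXiv:0801.1732.

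[10] V. Efimov, Sov. J. Nucl. Phys. **12**, 589 (1971); F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).

[11] D. S. Petrov, Phys. Rev. A **67**, 010703(R) (2003).

[12] Z. Wang, *Logarithmic structure of the Efimov function and universal relations at the three-atom threshold*, arXiv:2612.35019.

[13] H. W. Grießhammer, Nucl. Phys. A **760**, 110 (2005).
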